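\documentclass[11pt]{amsart}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\pen}{\operatorname{pen}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Ass}{Assumption}

\begin{document}
\title[A one-step proof of Baraud's inequality]{A one-step proof of Baraud's Bernstein-type inequality for suprema of random processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraud's deviation inequality for the supremum of a process with Bernstein-type increments on a finite-dimensional ball. A single covering and the Cauchy--Schwarz inequality show that a suitable exponential moment is at most a multiple of its own square root, and the result follows. The hypotheses are unchanged and the constant $18$ becomes $6.5$. We then derive the associated risk bound for model selection in regression, and correct its dependence on the tuning parameter.
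\end{abstract}
\maketitle

\section{Introduction}

\subsection{Deviations of suprema}
Let $(X_t)_{t\in T}$ be a real-valued process and $Z=\sup_{t\in T}(X_t-X_{t_0})$. Suppose that $T$ lies in a space of dimension $D$ and that the increments satisfy a Bernstein-type condition with respect to two norms, for which $T$ has radii $v$ and $b$ after scaling. Theorem~3 of \citet{Ba09}, published in \citet{Ba10}, states that
\begin{equation}\label{baraud}
\P\Big[Z\ge \kappa\Big(\sqrt{v^2(D+x)}+b(D+x)\Big)\Big]\le e^{-x},\qquad \forall x\ge0,
\end{equation}
with $\kappa=18$. No independence or linearity of the process is assumed.

The proofs known to us use chaining. Following \citet{Ta05}, Baraud builds nested partitions for each norm and intersects them. He then allots a deviation level to each scale and sums the resulting series. With an unspecified $\kappa$, the inequality also follows from the mixed-tail bound of \citet[Theorem~3.5]{Di15}, proved by generic chaining, and from estimates of two entropy integrals.

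The shortest earlier route that we know works with Laplace transforms. One takes a net at every scale, writes $X_t-X_{t_0}$ as a telescoping series, separates its terms by a convexity inequality with summable weights, and sums the weighted entropies. See \citet[Theorem~2.2]{GS09} and \citet[Appendix~B]{Sp17}; this technique is also found in the book of \citet{BK00}. These results are stated for one distance, but the method adapts to~\eqref{baraud}. It is the closest to ours.

\subsection{Projections of the noise and model selection}
When $Y=f+\xi\in\R^n$, the least-squares estimator of $f$ on a subspace $S$ has stochastic error $|\Pi_S\xi|_2$, which is a supremum of linear forms in $\xi$. Tail bounds for this variable determine the penalties needed to choose among subspaces. \citet{BM01} treated Gaussian errors, and \citet{Sa09} treated histograms under Bernstein's moment condition. Baraud used~\eqref{baraud} to handle more general subspaces.

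\subsection{What this note does}
We prove~\eqref{baraud} without constructing a chain. Let $M$ be the largest exponential moment of a local supremum, over all centers and all radii, each supremum being divided by its radius. Covering one ball by $5^D$ balls of half the radius gives
\[
M\le 5^D\sqrt{AM},
\]
where $A$ bounds the exponential moment of a single increment. Hence $M\le 25^DA$, and Markov's inequality concludes.

The ingredients are classical. Absorbing a remainder after one covering is the usual way to bound the norm of a matrix \citep[Lemma~4.4.1]{Ve18}, where it rests on linearity. Recursion by bisection is a standard source of maximal inequalities for partial sums, including exponential ones; see \citet[Section~12]{Bi68} and \citet{MSS82}. What we add is the observation that maximizing over centers and radii makes the absorption work for a nonlinear process on an arbitrary subset of a normed space. We are not aware of an earlier proof of~\eqref{baraud} along these lines.

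The inequality is stated in Section~\ref{s:ineq} and its statistical consequences in Section~\ref{s:stat}. Section~\ref{s:proofs} contains the proofs. That of~\eqref{baraud} is Section~\ref{s:main}, which relies on no other result of this note or of the papers cited.

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$, $|\cdot|_p$ for the $\ell_p$ norm, $\Pi_S$ for the orthogonal projection onto $S$, and $|T|$ for the cardinality of $T$. We agree that $1/0=+\infty$.

\section{The deviation inequality}\label{s:ineq}

Let $S$ be a real vector space of dimension $D<\infty$, with two arbitrary norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Given a countable set $T\subset S$, a point $t_0\in T$ and real random variables $(X_t)_{t\in T}$, put
\[
Z=\sup_{t\in T}(X_t-X_{t_0}),\qquad \overline Z=\sup_{t\in T}|X_t-X_{t_0}|.
\]
Baraud's hypotheses involve three numbers $v>0$, $b\ge0$ and $c\ge0$. (The value $v=0$ would force $Z=0$.)

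\begin{Ass}\label{a:inc}
For distinct $s,t\in T$ and every $\lambda\ge0$ with $\lambda c\|t-s\|_\infty<1$,
\[
\E\big[e^{\lambda(X_t-X_s)}\big]\le\exp\left[\frac{\lambda^2\|t-s\|_2^2}{2(1-\lambda c\|t-s\|_\infty)}\right].
\]
\end{Ass}

\begin{Ass}\label{a:ball}
Every $t\in T$ satisfies $\|t-t_0\|_2\le v$ and $c\|t-t_0\|_\infty\le b$.
\end{Ass}

\begin{thm}\label{t:main}
Under Assumptions~\ref{a:inc} and~\ref{a:ball},
\begin{equation}\label{laplace}
\E\big[e^{\lambda Z/2}\big]\le 25^D\exp\left[\frac{\lambda^2v^2}{2(1-\lambda b)}\right],\qquad\forall\lambda\in(0,1/b).
\end{equation}
Consequently, for $x\ge0$ and $y=x+D\log25$,
\begin{equation}\label{tail}
\P\Big[Z\ge2\sqrt{2v^2y}+2by\Big]\le e^{-x},\qquad
\P\Big[\overline Z\ge2\sqrt{2v^2y}+2by\Big]\le 2e^{-x}.
\end{equation}
\end{thm}

Since $y\le3.25(D+x)$, inequality~\eqref{baraud} holds with $\kappa=6.5$, and a fortiori with $\kappa=18$. So does its version for $\overline Z$ with $2e^{-x}$ on the right. Thus Theorem~\ref{t:main} contains both assertions of Baraud's theorem.

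\subsubsection*{Comparison with Bernstein's inequality}
A single increment $X_t-X_{t_0}$ exceeds $\sqrt{2v^2x}+bx$ with probability at most $e^{-x}$. Passing to the supremum costs a factor $2$ and a shift of $x$ by $D\log25$.

\subsubsection*{Comparison with chaining}
Iterating the inequality $M\le5^D\sqrt{AM}$ would bring back the weights $2^{-k}$ of \citet{GS09}, and their method can reach the same constant. The gain lies in solving the inequality instead of iterating it. There is no sequence of nets or partitions, no telescoping decomposition, no choice of weights or levels, and no series to estimate.

\section{Consequences for model selection in regression}\label{s:stat}

Let $n\ge2$ and $Y=f+\xi\in\R^n$. The coordinates of $\xi$ are independent and, for some $\sigma>0$ and $c\ge0$,
\begin{equation}\label{noise}
\log\E\big[e^{\lambda\xi_i}\big]\le\frac{\lambda^2\sigma^2}{2(1-|\lambda|c)},\qquad |\lambda|<1/c,\quad i=1,\dots,n.
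\end{equation}

\subsection{Variables of $\chi^2$ type}
The following sharpens the first bound of \citet[Theorem~6]{Ba09}.

\begin{prop}\label{p:chi}
If $S\subset\R^n$ is a subspace of dimension at most $D$, then for all $x,w>0$,
\[
\P\Big[|\Pi_S\xi|_2^2\ge(8\sigma^2+4cw)(x+D\log25),\ \ |\Pi_S\xi|_\infty\le w\Big]\le e^{-x}.
\]
\end{prop}

\subsection{The risk bound}
Consider subspaces $(S_m)_{m\in\M}$ of dimensions $D_m$, not all zero, and weights $\Delta_m\ge0$ with $\Sigma=\sum_me^{-\Delta_m}<\infty$. Put $\hat f_m=\Pi_{S_m}Y$ and let $\hat m$ minimize $|Y-\hat f_m|_2^2+\pen(m)$. With $\Sn=\sum_mS_m$, set
\[
\Lambda_2=\max_i|\Pi_{\Sn}e_i|_2,\qquad
\overline\Lambda_\infty=1\vee\sup_{m,m'}\max_i|\Pi_{S_m+S_{m'}}e_i|_1.
\]
Finally, fix $z\ge0$ and define
\[
u=(c+\sigma)\overline\Lambda_\infty\Lambda_2\log(n^2e^z),\qquad\gamma=\sigma^2+cu.
\]

\begin{thm}\label{t:sel}
Let $K>1$. If $\pen(m)\ge36K\gamma(D_m+\Delta_m)$ for all $m$, then for every $m\in\M$,
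\[
\E|f-\hat f_{\hat m}|_2^2\le\frac K{K-1}\left[\Big(1+\frac3K\Big)\E|f-\hat f_m|_2^2+2\pen(m)+31K\gamma\Sigma\right].
\]
\end{thm}

\subsection{Comparison with Baraud's risk bound}
Theorem~4 of \citet{Ba09} assumes the stronger condition
\begin{equation}\label{penB}
\pen(m)\ge K(324\sigma^2+36cu)(D_m+\Delta_m),\qquad\forall m\in\M,
\end{equation}
and asserts that
\begin{equation}\label{riskB}
\E|f-\hat f_{\hat m}|_2^2\le C(K)\Big[\inf_{m}\big(\E|f-\hat f_m|_2^2+\pen(m)\big)+R\Big].
\end{equation}
Here $R=(324\sigma^2+36cu)\Sigma+2(u/\overline\Lambda_\infty)^2e^{-z}\ge36\gamma\Sigma$ and
\[
C(K)=\frac{K}{K-1}\,Q(K),\qquad Q(K)=1+\frac3{K-1}+\frac1{(K-1)^2}.
\]
For $1<K\le3$ we have $Q(K)\ge\max\{1+3/K,\,11/4\}$ and $31K\gamma\Sigma\le11R/4$. In this range Theorem~\ref{t:sel} therefore gives~\eqref{riskB} exactly as stated. For $K>3$ the penalty is also admissible for the value $3$, so~\eqref{riskB} holds with $C(3)=33/8$ in place of $C(K)$.

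Some change is needed for large $K$. The original argument multiplies $R$ by $K^3/(K-1)^2$, whereas $C(K)$ tends to $1$, and this discrepancy cannot be removed.

\begin{prop}\label{p:counter}
There are models, weights and Gaussian errors such that, for every sufficiently large $K$, inequality~\eqref{riskB} fails for some $f$ and some penalty satisfying~\eqref{penB}.
\end{prop}

We do not determine the largest $K$ for which~\eqref{riskB} is valid.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}
By monotone convergence, it suffices to prove~\eqref{laplace} for finite $T$. If $b=0<c$, then $T=\{t_0\}$ and we may replace $c$ by $0$. We can therefore define a norm on $S$ by
\[
\|t\|=\max\big\{\|t\|_2/v,\ c\|t\|_\infty/b\big\},
\]
the second entry being omitted when $c=0$. Let $B(s,r)=\{t\in T:\|t-s\|\le r\}$, so that $T=B(t_0,1)$. Fix $\lambda\in(0,1/b)$. Assumption~\ref{a:inc}, used at $\lambda/r$, gives for $s\in T$, $r>0$ and $t\in B(s,r)$
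\begin{equation}\label{one}
\E\big[e^{\lambda(X_t-X_s)/r}\big]\le A:=\exp\left[\frac{\lambda^2v^2}{2(1-\lambda b)}\right].
\end{equation}
Define
\[
W(s,r)=\max_{t\in B(s,r)}e^{\lambda(X_t-X_s)/(2r)},\qquad M=\sup_{s\in T,\ r>0}\E\,W(s,r).
\]
Bounding the maximum by a sum and using~\eqref{one} at radius $2r$ shows that $M\le|T|A<\infty$.

Given $s$ and $r$, choose a maximal family $s_1,\dots,s_N$ in $B(s,r)$ with mutual distances greater than $r/2$. By maximality, the sets $B(s_i,r/2)$ cover $B(s,r)$. The balls of $S$ with centers $s_i$ and radius $r/4$ are disjoint and lie in a ball of radius $5r/4$, so comparing volumes gives $N\le5^D$. Writing $X_t-X_s=(X_{s_i}-X_s)+(X_t-X_{s_i})$ for $t\in B(s_i,r/2)$, we obtain
\[
W(s,r)\le\sum_{i=1}^N\Big(e^{\lambda(X_{s_i}-X_s)/r}\;W(s_i,r/2)\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality and~\eqref{one}, each term has expectation at most $\sqrt{AM}$. Hence $M\le5^D\sqrt{AM}$, that is, $M\le25^DA$. Since $W(t_0,1)=e^{\lambda Z/2}$, this proves~\eqref{laplace}.

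For~\eqref{tail} we may assume $x>0$. The choice $\lambda=\sqrt{2y}/(v+b\sqrt{2y})$ lies in $(0,1/b)$ and satisfies $\lambda(v\sqrt{2y}+by)-\log A=y$. By Markov's inequality,
\[
\P\big[Z/2\ge v\sqrt{2y}+by\big]\le25^De^{-y}=e^{-x}.
\]
The process $(-X_t)$ satisfies the same assumptions, and a union bound gives the inequality for $\overline Z$.\qed

\subsection{Proof of Proposition~\ref{p:chi}}
We use Baraud's truncation of the unit ball. Independence and~\eqref{noise} give, for $t\in\R^n$,
\begin{equation}\label{linear}
\log\E\big[e^{\lambda\langle\xi,t\rangle}\big]\le\frac{\lambda^2\sigma^2|t|_2^2}{2(1-|\lambda|c|t|_\infty)}\qquad\text{if }|\lambda|c|t|_\infty<1.
\end{equation}
Let $y=x+D\log25$ and $\zeta=\sqrt{(8\sigma^2+4cw)y}$. Take for $T$ a countable dense subset, containing $t_0=0$, of
\[
\{t\in S:\ |t|_2\le1,\ |t|_\infty\le w/\zeta\}.
\]
Theorem~\ref{t:main} applies to $X_t=\langle\xi,t\rangle$, with the norms $\sigma|\cdot|_2$ and $|\cdot|_\infty$, and with $v=\sigma$ and $b=cw/\zeta$. On the event in the statement, $\Pi_S\xi/|\Pi_S\xi|_2$ belongs to the closure of $T$, so $Z\ge|\Pi_S\xi|_2\ge\zeta$. Moreover,
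\[
\zeta\big(2\sqrt{2v^2y}+2by\big)\le\tfrac12\zeta^2+4\sigma^2y+2cwy=\zeta^2,
\]
so~\eqref{tail} gives the result.\qed

\subsection{Proof of Theorem~\ref{t:sel}}
The scheme is the one used by \citet{Ba09}. Fix $m$ and write $\ell_{m'}=|f-\hat f_{m'}|_2$, $\chi_{m'}=|\Pi_{S_m+S_{m'}}\xi|_2$ and
\[
V=\sup_{m'\in\M}\big(\chi_{m'}^2-27\gamma(D_m+D_{m'}+\Delta_{m'})\big)_+.
\]
By the definition of $\hat m$,
\[
\ell_{\hat m}^2-\ell_m^2+\pen(\hat m)-\pen(m)\le2\langle\xi,\hat f_{\hat m}-\hat f_m\rangle\le2\chi_{\hat m}(\ell_{\hat m}+\ell_m).
\]
The right side is at most $\ell_{\hat m}^2/K+3\ell_m^2/K+(4K/3)\chi_{\hat m}^2$. The condition on the penalty then yields
\begin{equation}\label{basic}
\Big(1-\frac1K\Big)\ell_{\hat m}^2\le\Big(1+\frac3K\Big)\ell_m^2+\pen(m)+36K\gamma D_m+\frac{4K}3V.
\end{equation}
To bound $\E V$, put
\[
U=|\Pi_{\Sn}\xi|_\infty,\quad \mu=(c+\sigma)\Lambda_2,\quad L=\log(n^2e^z)>1,\quad G=\{U\le2\mu L\}.
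\]

On $G$ we have $|\Pi_{S_m+S_{m'}}\xi|_\infty\le\overline\Lambda_\infty U\le2u$ for every $m'$. Apply Proposition~\ref{p:chi} with $w=2u$ and with $x+\Delta_{m'}$ in place of $x$, and sum over $m'$. Since $8\log25<27$, we get $\P[V>8\gamma x,\,G]\le\Sigma e^{-x}$ for all $x>0$. Hence $\E[V\one_G]\le8\gamma\Sigma$.

Next, each vector $t=\Pi_{\Sn}e_i$ satisfies $|t|_\infty\le|t|_2\le\Lambda_2$. Taking $\lambda=\pm1/\mu$ in~\eqref{linear} and summing gives $\E e^{U/\mu}\le2n\sqrt e$. The function $r^2e^{-r}$ decreases for $r\ge2$, so outside $G$
\[
V\le nU^2\le4n\mu^2L^2e^{-2L}e^{U/\mu}.
\]
Now $n^2\le e^L$ and $L^2e^{-L}\le4e^{-2}$. Also $\mu^2\le\sigma^2+2c\mu\le2\gamma$, because $\Lambda_2\le1$ and $\mu\le u$. Therefore
\[
\E[V\one_{G^c}]\le8\sqrt e\,\mu^2L^2e^{-L}\le64e^{-3/2}\gamma\le15\gamma.
\]

Since $1\le\Delta_m+e^{-\Delta_m}\le\Delta_m+\Sigma$, the two bounds give $\E V\le23\gamma\Sigma+15\gamma\Delta_m$. Taking expectations in~\eqref{basic} and using $36K\gamma D_m+20K\gamma\Delta_m\le\pen(m)$ finishes the proof.\qed

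\subsection{Proof of Proposition~\ref{p:counter}}
Let $a=800$ and let $\xi$ be standard Gaussian, with $n$ so large that
\[
\P\Big[\max_{2\le m<n}\xi_m>a+\xi_1\Big]>\frac12.
\]
For $1\le m<n$, let $S_m$ be the line spanned by $e_m+e_n$ and let $\Delta_m=0$. Take $\sigma=1$, $z=0$ and $c>0$ so small that $cu\le1$. Then $R$ depends on neither $K$ nor $f$, and the constant penalty $360K$ satisfies~\eqref{penB}.

Choose $f=ae_1+Ke_n$. The index $\hat m$ maximizes $|Y_m+Y_n|$, and $\P[Y_1+Y_n>0]\to1$ as $K\to\infty$. Thus $\P[\hat m\ne1]\ge1/2$ for large $K$. The squared distance from $f$ to $S_1$ is $\beta=(K-a)^2/2$, and its squared distance to any other model is $K^2/2+a^2\ge\beta+aK$. The left side of~\eqref{riskB} is therefore at least $\beta+400K$. As $C(K)=1+4/K+O(K^{-2})$, the right side is at most
\[
C(K)(\beta+1+360K+R)=\beta+362K+O(1),
\]
which is smaller for large $K$.\qed

\end{document}
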